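\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sz}{\mathcal{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Diff}{\mathfrak{D}}
\newcommand{\RA}{\mathrm{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Spectral theory for operators with smooth eigenfunctions]{Spectral theory for commuting differential operators with smooth eigenfunctions on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

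\begin{abstract}
Martini described the joint spectrum of commuting left-invariant differential operators on a connected Lie group by means of eigenfunctions of positive type, assuming that their algebra contains a weighted subcoercive operator. We show that any formally self-adjoint hypoelliptic operator with a gain of regularity, however small, can take the place of the latter. If the set of eigenvalues is replaced by its closure, it is enough to have an operator whose eigenfunctions are smooth. Four counterexamples mark the limits of these results. In particular hypoellipticity alone is not sufficient: we construct a non-negative hypoelliptic left-invariant operator which is not essentially self-adjoint.
\end{abstract}

\maketitle

\section{Introduction}

Let us call \emph{system} a family $L=(L_1,\dots,L_n)$ of commuting, formally self-adjoint, left-invariant differential operators on a connected Lie group $G$. How much regularity must a system have in order that its spectrum can be read off from its eigenfunctions? Is hypoellipticity the right condition?

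For a unitary representation $\varpi$ of $G$, a \emph{joint spectral resolution} of $L$ in $\varpi$ is a spectral measure $E$ on $\R^n$ such that $\int\lambda_j\,dE$ extends $d\varpi(L_j)$ for each $j$. Its support is denoted by $\Sigma_\varpi$, or by $\Sigma$ for the regular representation. Let $\PP_L$ be the set of joint eigenfunctions $\phi$ of positive type with $\phi(e)=1$, topologized by locally uniform convergence, and let $\vartheta_L(\phi)$ be the eigenvalue of $\phi$. Let $\PP_{L,\varpi}$ consist of those $\phi\in\PP_L$ whose cyclic representation is weakly contained in $\varpi$.

Essential self-adjointness in all unitary representations was proved by Nelson and Stinespring \cite{NS} for elliptic operators, and by J\o rgensen \cite{Jo} for sublaplacians. Martini \cite{Ma} considered the systems whose algebra $\C[L]$ contains a weighted subcoercive operator in the sense of ter Elst and Robinson \cite{tER}. He showed that $E$ exists and is unique, that $\vartheta_L$ is proper, and that $\Sigma_\varpi=\vartheta_L(\PP_{L,\varpi})$. He deduced that $\Sigma=\vartheta_L(\PP_L)$ for amenable $G$, and that $\Sigma$ is the set of eigenvalues of bounded joint eigenfunctions when $L^1(G)$ is symmetric. His proofs rest on Gaussian heat kernel bounds. Later work in this area likewise deals with operators satisfying maximal estimates: see \cite{Br,BCP} for Lie groups, and \cite{AMY} for essential self-adjointness on compact manifolds.

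Our hypothesis involves no estimate at all. We say that $L$ is \emph{regular} if, for some continuous integrable weight $w>0$ on $G$, all its joint eigenfunctions in $L^2(G,w\,dx)$ are smooth. Suppose that $\C[L]$ contains a formally self-adjoint operator $D$ which is regular. In \S\S\ref{s:res}--\ref{s:spec} we prove that $L$ has a unique joint spectral resolution in every $\varpi$, and that:
\begin{enumerate}
\item[(a)] the resolution is concentrated on $\vartheta_L(\PP_{L,\varpi})$, and $\Sigma_\varpi=\overline{\vartheta_L(\PP_{L,\varpi})}$;
\item[(b)] $\Sigma=\overline{\vartheta_L(\PP_L)}$ if $G$ is amenable;
\item[(c)] if $L^1(G)$ is symmetric, the eigenvalues of bounded joint eigenfunctions form exactly the set $\vartheta_L(\PP_L)$, whose closure is $\Sigma$.
\end{enumerate}

Next, say that $D$ \emph{has a gain} if for every $\varepsilon>0$ there is a neighborhood $U$ of $e$ such that
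\begin{equation}\label{gain}
\|u\|_2\le\varepsilon\|Du\|_2\qquad\text{for all }u\in\D(U).
\end{equation}
This follows from a subelliptic estimate of any positive order, and even from a compactness estimate without a rate. We show that:
\begin{enumerate}
\item[(d)] if $\C[L]$ contains a formally self-adjoint hypoelliptic operator with a gain, then this operator is regular, $\vartheta_L$ is proper, and (a)--(c) hold without closures.
\end{enumerate}
Statement (d) strictly contains Martini's theorem. For a single hypoelliptic operator it has a converse (Theorem~\ref{t:equiv}): on a unimodular group, regularity together with properness of $\vartheta_D$ is equivalent to \eqref{gain}.

One would like to assume only that $\C[L]$ contains a hypoelliptic operator. This is impossible, and so are the other natural simplifications. In \S\ref{s:ex} we construct:
\begin{enumerate}
\item[(1)] an operator $D$ on the Heisenberg group such that $D-z$ is hypoelliptic for all $z\in\C$, but the closure is needed in each of (a)--(c);
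\item[(2)] a non-negative hypoelliptic operator on a $4$-dimensional group which is not essentially self-adjoint on $L^2(G)$;
\item[(3)] a regular system with no joint spectral resolution, so that for existence it is not enough to control the joint eigenfunctions;
\item[(4)] a system with a joint spectral resolution, whose \emph{bounded} joint eigenfunctions are all smooth, and for which (a) and (b) fail.
\end{enumerate}
Symmetric left-invariant operators that are not essentially self-adjoint are well known (see, e.g., \cite{Th}); the point of (2) is hypoellipticity. Examples (1) and (2) exploit the phenomenon found by Stein \cite{St}, that lower order terms can restore hypoellipticity; for the resulting loss of derivatives see \cite{He,PP,Ko}. Example (3) is inspired by Nelson's example \cite{Ne} and by the pairs of holomorphic and antiholomorphic operators in \cite{EFK}.

In the positive results, heat kernels are replaced by the classical construction of generalized eigenfunctions \cite{Be}, which we use to transfer regularity from eigenfunctions to spectral subspaces.

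\subsection*{Notation}
We use right Haar measure. The symbols $\D$, $\E$, $\Sz$ denote test functions, smooth functions and Schwartz functions. $\Diff(G)$ is the algebra of left-invariant differential operators, and $D^+$, $D^t$ are the formal adjoint and transpose of $D$. The $X^\alpha$ are the ordered monomials in a basis of left-invariant vector fields, and the $\tilde X^\alpha$ are their right-invariant counterparts. We put $\phi[f]=\int\phi f$ and $u*k(x)=\int u(xy^{-1})k(y)\,dy$. Thus $D(u*k)=u*Dk$, and the adjoint of $u\mapsto u*k$ is $u\mapsto u*k^*$. The right regular representation is $\RA$.

For a unitary representation $\pi$ on $\HH$, the operators $d\pi(D)$ have as domain the space $\HH^\infty$ of smooth vectors. A vector $v$ is smooth as soon as $\langle\pi(\cdot)v,v\rangle$ is smooth near $e$ \cite[Theorem~7.2]{Nb}. We set $\pi(f)=\int f(x)\pi(x)\,dx$. For $f\in\D(G)$, the range of $\pi(f)^*$ lies in $\HH^\infty$, and
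\begin{equation}\label{transp}
d\pi(D^+)\pi(f)^*=\pi(D^tf)^*.
\end{equation}
A function $\phi\in\PP_L$ belongs to $\PP_{L,\varpi}$ if and only if $|\phi[f]|\le\|\varpi(f)\|$ for all $f\in L^1(G)$ \cite[Lemma~4.7]{Ma}.

\section{Regular systems and hypoelliptic operators}

\subsection{Regular systems}
Let $L$ be regular, with a weight $w$ of integral $1$, and let $\|\cdot\|_w$ be the norm of $L^2_w=L^2(G,w\,dx)$. For $\lambda\in\C^n$, the closed subspace
\[\VV_\lambda=\{\phi\in L^2_w: L_j\phi=\lambda_j\phi\text{ in $\D'(G)$ for }j=1,\dots,n\}\]
is by assumption contained in $\E(G)$. The inclusion is continuous by the closed graph theorem. Hence, if $\Omega$ is a fixed relatively compact open neighborhood of $e$, the numbers
\[c_k(\lambda)=\sup\{\|X^\alpha\phi\|_{L^\infty(\Omega)}:|\alpha|\le k,\ \phi\in\VV_\lambda,\ \|\phi\|_w\le1\}\]
are finite. Using left translations, we get
\begin{equation}\label{bern}
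\|X^\alpha\phi\|_\infty\le c_{|\alpha|}(\lambda)\|\phi\|_\infty\qquad\text{for }\phi\in\VV_\lambda\cap L^\infty(G).
\end{equation}
We call $L$ \emph{uniformly regular} if, for some admissible $w$, every $c_k$ is locally bounded. If a formally self-adjoint operator $p(L)$ is regular or uniformly regular, then so is $L$.

A bounded Borel set $A\subseteq\R^n$ is \emph{tame} if every $c_k$ is bounded on $A$.

\begin{lem}\label{l:tame}
For every finite Borel measure $\mu$ on $\R^n$ there is an increasing sequence of tame sets whose union has full measure.
\end{lem}
\begin{proof}
The unit ball of $L^2_w$ is compact and metrizable in the weak topology. In its product with $\R^n$, the pairs $(\phi,\lambda)$ with $\phi\in\VV_\lambda$ form a closed set. On this set, $\|X^\alpha\phi\|_{L^\infty(\Omega)}$ is lower semicontinuous, being the supremum of $|\phi[(X^\alpha)^tf]|$ over $f\in\D(\Omega)$ with $\|f\|_1\le1$. So $\{c_k>M\}$ is the projection of a $\sigma$-compact set, and $c_k$ is Borel.

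Given $\varepsilon>0$, choose $M_k$ with $\mu(\{c_k>M_k\})<2^{-k}\varepsilon$ for $k\in\N$. The intersection of a large ball with all the sets $\{c_k\le M_k\}$ is tame, and its complement has measure less than $3\varepsilon$. Finally, finite unions of tame sets are tame.
\end{proof}

\subsection{Operators with a gain}
Suppose that, for the test functions supported in some neighborhood of $e$, the quantity $\|Du\|_2+\|u\|_2$ controls a Sobolev norm of positive order, or merely $\|Xu\|_2$ for one left-invariant field $X\ne0$. Then \eqref{gain} follows from Poincar\'e's inequality on small sets. In particular, by \cite[Theorem~2.3 and Corollary~2.4]{Ma}, if $D$ is weighted subcoercive, then $D+D^+$ is hypoelliptic and has a gain.

\begin{prp}\label{p:gain}
A formally self-adjoint hypoelliptic $D\in\Diff(G)$ with a gain is uniformly regular.
\end{prp}
\begin{proof}
Let $|x|$ be the distance from $e$ in a left-invariant Riemannian metric, let $U_r=\{|x|<r\}$, and let $\|\cdot\|_{(b)}$ be the norm of $L^2(e^{-b|x|}dx)$ for $b\in\R$. We first build a parametrix with small norm.

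Given $\varepsilon>0$, take $r\le1$ such that \eqref{gain} holds on $U=U_{2r}$. By the Hahn--Banach theorem, $Du=f$ is solvable in $L^2(U)$ for each $f\in L^2(U)$. On $U$, the Dirac measure $\delta$ is a finite sum of terms $\tilde X^\alpha f_\alpha$ with $f_\alpha\in L^2(U)$. Since $\tilde X^\alpha$ commutes with $D$, there is a fundamental solution on $U$, and it is smooth off $e$ by hypoellipticity. Cutting it off gives $k_0\in\E'(U_{r/2})$ with $Dk_0=\delta-\psi_0$ and $\psi_0\in\D(G)$.

Choose $\rho\in\D(U_{r/2})$ with $\|\rho\|_1=1$ and $\|\psi_0-\rho*\psi_0\|_1\le1$. Then $k=k_0-\rho*k_0\in\E'(U_r)$ satisfies
\[Dk=\delta-\psi,\qquad\psi=\rho+\psi_0-\rho*\psi_0\in\D(G),\qquad\|\psi\|_1\le2.\]
By \eqref{gain},
\[\|u*k\|_2\le\varepsilon\|u-u*\psi\|_2\le3\varepsilon\|u\|_2\]
for $u\in\D(U_r)$, and by translation for $u\in\D(yU_r)$, $y\in G$.

If $\{y_i\}$ is a maximal $r$-separated set, the balls $y_iU_r$ cover $G$, and the overlap of the $y_iU_{2r}$ is bounded by some $\nu$ independent of $r\le1$. On each $y_iU_{2r}$ the weight $e^{-b|x|}$ varies by a factor at most $e^{4|b|}$. A non-negative partition of unity subordinate to the $y_iU_r$ therefore yields
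\begin{equation}\label{small}
\|u*k\|_{(b)}\le3\varepsilon\nu^{1/2}e^{2|b|}\|u\|_{(b)}\qquad(b\in\R).
\end{equation}
By duality, $Ku=u*k^*$ obeys the same bounds, and $u=KDu+u*\psi^*$ for all $u\in\D'(G)$.

Now fix $a>0$ such that $e^{-a|x|}$ is integrable, and let $m\in\N$, $M>0$. Since $\|\Ad x\|\le e^{c|x|}$, for $|\alpha|\le m$ the operator $\tilde X^\alpha$ is a combination of the $X^\beta$ with coefficients $O(e^{cm|x|})$. Set $b=a+2cm$, and choose $\varepsilon$ so that the constant in \eqref{small} is at most $1/(2M)$. With the corresponding $k$ and $\psi$,
\[\|\tilde X^\alpha(u*\psi^*)\|_{(b)}\le C\|u\|_{(a)}\qquad(|\alpha|\le m).\]
If $\|u\|_{(a)}<\infty$ and $Du=zu$ with $|z|\le M$, then $u=\sum_{j\ge0}(zK)^j(u*\psi^*)$ in the norm $\|\cdot\|_{(b)}$. As $K$ commutes with $\tilde X^\alpha$, we obtain $\|\tilde X^\alpha u\|_{(b)}\le2C\|u\|_{(a)}$ for $|\alpha|\le m$. Since $m$ and $M$ are arbitrary, Sobolev's embedding concludes the proof.
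\end{proof}

\section{Joint spectral resolutions}\label{s:res}

Let $\varpi$ be a unitary representation of $G$ on $\HH$. A \emph{generalized resolution} of $L$ in $\varpi$ is a spectral measure $E$ on $\R^n$, acting in a Hilbert space $\KK\supseteq\HH$, such that $T_j=\int\lambda_j\,dE$ extends $d\varpi(L_j)$ for each $j$. Let $P:\KK\to\HH$ be the orthogonal projection.

\begin{lem}\label{l:key}
Let $L$ be regular, $E$ a generalized resolution and $A$ a tame set. For $\xi\in E(A)\KK$ we have $P\xi\in\HH^\infty$ and
\[\|d\varpi(X^\alpha)P\xi\|\le\|\xi\|\sup_Ac_{|\alpha|}.\]
\end{lem}
\begin{proof}
The measure $\mu=\langle E(\cdot)\xi,\xi\rangle$ is concentrated on $A$, and $Vm=(\int m\,dE)\xi$ defines an isometry $V:L^2(\mu)\to\KK$. Fix $u\in\HH$. The map $x\mapsto\overline{V^*\varpi(x)^*u}$ from $G$ to $L^2(\mu)$ is continuous and bounded by $\|u\|$. It is therefore represented by a jointly measurable function $\Phi_\lambda(x)$, which satisfies
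\[\int\|\Phi_\lambda\|_w^2\,d\mu(\lambda)\le\|u\|^2,\qquad\int m(\lambda)\Phi_\lambda[f]\,d\mu(\lambda)=\langle Vm,\varpi(f)^*u\rangle\]
for $m\in L^2(\mu)$ and $f\in\D(G)$. By \eqref{transp},
\[\int m\,\Phi_\lambda[L_j^tf]\,d\mu=\langle Vm,T_j\varpi(f)^*u\rangle=\int\lambda_j\,m\,\Phi_\lambda[f]\,d\mu.\]
Letting $f$ run through a countable dense subset of $\D(G)$, we see that $\Phi_\lambda\in\VV_\lambda$ for $\mu$-almost every $\lambda$.

Take $m=1$ and put $\psi(x)=\langle\varpi(x)P\xi,u\rangle$. For $f\in\D(\Omega)$,
\[|\psi[(X^\alpha)^tf]|\le\|f\|_1\int c_{|\alpha|}(\lambda)\|\Phi_\lambda\|_w\,d\mu\le\|f\|_1\|\xi\|\|u\|\sup_Ac_{|\alpha|}.\]
Thus all derivatives of $\psi$ are bounded on $\Omega$, and $\psi$ is smooth there. The choice $u=P\xi$ shows that $P\xi$ is smooth. The estimate follows from $X^\alpha\psi(e)=\langle d\varpi(X^\alpha)P\xi,u\rangle$.
\end{proof}

\begin{thm}\label{t:unique}
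Suppose that a regular system $L$ has a generalized resolution in $\varpi$. Then it has a unique joint spectral resolution $E_\varpi$ in $\HH$, and
\[\overline{d\varpi(p(L))}=\int p\,dE_\varpi\qquad\text{for every polynomial }p.\]
\end{thm}
\begin{proof}
Let $A$ be tame and $\xi\in E(A)\KK$. Since $P\xi$ is smooth, for $v\in\HH^\infty$ we have
\[\langle d\varpi(L_j)P\xi,v\rangle=\langle\xi,T_jv\rangle=\langle PT_j\xi,v\rangle.\]
So $T_jP=PT_j$ on $E(A)\KK$, and $P$ commutes there with the resolvents of $T_j$. By Lemma~\ref{l:tame} the union of these subspaces is dense in $\KK$. Hence $P$ commutes with $E$, which restricts to a joint spectral resolution $E_\varpi$ in $\HH$.

The operator $\int p\,dE_\varpi$ extends $d\varpi(p(L))$. The union of the $E_\varpi(A)\HH$ over tame $A$ is a core for it by Lemma~\ref{l:tame}, and lies in $\HH^\infty$ by Lemma~\ref{l:key}. This proves the formula. In particular each $d\varpi(L_j)$ is essentially self-adjoint, which gives uniqueness.
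\end{proof}

\begin{cor}\label{c:exist}
If $\C[L]$ contains a regular formally self-adjoint operator $D$, the conclusion of Theorem~\ref{t:unique} holds in every unitary representation.
\end{cor}
\begin{proof}
The operator $d\varpi(D)\oplus(-d\varpi(D))$ has equal deficiency indices, so $D$ has a generalized resolution. By Theorem~\ref{t:unique}, $\bar D=\overline{d\varpi(D)}$ is self-adjoint; let $F$ be its spectral measure.

If $A\subseteq\R$ is tame for $D$, Lemma~\ref{l:key} shows that $\HH_A=F(A)\HH$ lies in $\HH^\infty$ and that $d\varpi(L_j):\HH_A\to\HH$ is bounded. This map intertwines $\bar D|_{\HH_A}$ with $\bar D$, hence also their spectral measures, so it takes values in $\HH_A$. Thus the $d\varpi(L_j)$ restrict to commuting bounded self-adjoint operators on each $\HH_A$. The union of the $\HH_A$ is dense and consists of analytic vectors. By Nelson's theorem \cite{Ne} the $d\varpi(L_j)$ are essentially self-adjoint. The unitary groups that they generate commute on each $\HH_A$, and so on $\HH$. A joint spectral resolution therefore exists, and Theorem~\ref{t:unique} applies.
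\end{proof}

\section{Spectrum and eigenvalues}\label{s:spec}

Let $L$ be a regular system. If $\phi=\langle\pi(\cdot)v,v\rangle\in\PP_L$ with $v$ cyclic, and $\lambda=\vartheta_L(\phi)$, then $v$ is smooth, and cyclicity gives $d\pi(L_j)v=\lambda_jv$. In particular $\lambda\in\R^n$. The map $\vartheta_L$ is continuous because $\lambda_j\phi[f]=\phi[L_j^tf]$. By the Ascoli--Arzel\`a theorem, the sets
\begin{equation}\label{cpt}
\{\phi\in\PP_{L,\varpi}:|\vartheta_L(\phi)|\le M,\ \|X^\alpha\phi\|_\infty\le M\text{ for }|\alpha|=1\}
\end{equation}
are compact. They exhaust $\PP_{L,\varpi}$ by \eqref{bern}, so $\vartheta_L(\PP_{L,\varpi})$ is $\sigma$-compact.

\begin{lem}\label{l:limit}
Let $E$ be a joint spectral resolution of $L$ in $\varpi$, let $A$ be tame, and let $\lambda\in\R^n$. Let $A_m\subseteq A$ be Borel sets with $r_m=\sup_{\lambda'\in A_m}|\lambda'-\lambda|\to0$, and let $v_m\in E(A_m)\HH$ be unit vectors. Then a subsequence of $\phi_m=\langle\varpi(\cdot)v_m,v_m\rangle$ converges locally uniformly to an element of $\PP_{L,\varpi}$ with eigenvalue $\lambda$.
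\end{lem}
\begin{proof}
By Lemma~\ref{l:key} the first derivatives of the $\phi_m$ are uniformly bounded, so a subsequence converges. It remains to pass to the limit in the relations $\phi_m(e)=1$, $|\phi_m[f]|\le\|\varpi(f)\|$ and $\|(L_j-\lambda_j)\phi_m\|_\infty\le r_m$.
\end{proof}

\begin{thm}\label{t:spec}
Suppose that the regular system $L$ has a joint spectral resolution $E$ in $\varpi$. Then $E$ is concentrated on $\vartheta_L(\PP_{L,\varpi})$, and
\[\Sigma_\varpi=\overline{\vartheta_L(\PP_{L,\varpi})}.\]
Each point of $\vartheta_L(\PP_{L,\varpi})$ is the eigenvalue of some $\phi\in\PP_{L,\varpi}$ whose cyclic representation is irreducible.
\end{thm}
\begin{proof}
Let $v\in\HH$ and $\mu=\langle E(\cdot)v,v\rangle$. For tame $A$, Lemma~\ref{l:limit} shows that the support of $\mu|_A$ is contained in $\vartheta_L(\PP_{L,\varpi})$. By Lemma~\ref{l:tame} the latter set has full measure. This gives the first assertion and the inclusion $\subseteq$.

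Conversely, let $\phi=\langle\pi(\cdot)v,v\rangle\in\PP_{L,\varpi}$, with $v$ cyclic, have eigenvalue $\lambda$. Let $d$ be the distance from $\lambda$ to $\Sigma_\varpi$, and set $Q=\sum_j(L_j-\lambda_j)^2-d^2$. Then $d\varpi(Q)\ge0$, whence
\[\varpi((Q^tf)*f^*)=\varpi(f)\,d\varpi(Q)\,\varpi(f)^*\ge0\qquad(f\in\D(G)).\]
By weak containment, $\varpi(h)\mapsto\pi(h)$ extends to a homomorphism of $C^*$-algebras, so the same inequality holds in $\pi$. Along an approximate identity, $\pi(f)^*v\to v$ in the topology of smooth vectors. Thus $-d^2=\langle d\pi(Q)v,v\rangle\ge0$, and $\lambda\in\Sigma_\varpi$.

For the last assertion we argue as in \cite[\S4]{Ma}. The set $\PP_{L,\varpi}\cap\vartheta_L^{-1}(\lambda)$ is convex, and compact by \eqref{bern} and \eqref{cpt}. Suppose that one of its elements $\langle\pi(\cdot)v,v\rangle$ is a proper convex combination of normalized functions of positive type. Each of these has the form $\langle\pi(\cdot)Sv,Sv\rangle$ with $S$ commuting with $\pi$ \cite[\S2.5]{Di}, and so lies in the same set. Therefore any extreme point of the set is pure.
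\end{proof}

For amenable $G$ one has $\PP_{L,\RA}=\PP_L$, so (a) and (b) are proved. Symmetry of $L^1(G)$ implies amenability \cite[Theorem~12.5.18]{Pa}, so (c) reduces to the next statement. Its proof uses the classical link between symmetry and modular left ideals.

\begin{thm}\label{t:bdd}
If $L$ is regular and $L^1(G)$ is symmetric, then $\lambda\in\C^n$ is the eigenvalue of a non-zero bounded joint eigenfunction if and only if $\lambda\in\vartheta_L(\PP_L)$.
\end{thm}
\begin{proof}
Only necessity needs proof. Suppose that $\VV=\VV_\lambda\cap L^\infty(G)\ne0$. This space is weakly-$*$ closed and invariant under left translations. Its annihilator $I\subseteq L^1(G)$ is thus a left ideal, with $I^\perp=\VV$.

Evaluation at $e$ is continuous on the Hilbert space $\VV_\lambda$. So there is $g\in wL^2_w\subseteq L^1(G)$ with $\phi(e)=\phi[g]$ for all $\phi\in\VV$; in particular $g\notin I$. Applying this to left translates, we get $\phi[h*g]=\phi[h]$, that is, $h-h*g\in I$ for all $h\in L^1(G)$. Hence $J=I+\C(\delta-g)$ is a proper left ideal of $L^1(G)\oplus\C\delta$.

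By symmetry, this algebra is inverse-closed in $C^*(G)\oplus\C\delta$ \cite[Theorem~11.4.1]{Pa}. So $J$ contains no invertible element of the latter, and its closure there is a proper left ideal. Some state $\omega$ therefore vanishes on $J$ \cite[\S2.9]{Di}. On $L^1(G)$, $\omega$ is given by a function of positive type. This function lies in $I^\perp=\VV$, and it is non-zero since $\omega(g)=\omega(\delta)=1$.
\end{proof}

We can now prove (d), in a somewhat more general form.

\begin{cor}\label{c:exact}
Suppose that $\C[L]$ contains a formally self-adjoint operator which is uniformly regular, for instance one which is hypoelliptic and has a gain. Then $\vartheta_L$ is proper, $L$ has a unique joint spectral resolution in each $\varpi$, and
\[\Sigma_\varpi=\vartheta_L(\PP_{L,\varpi}).\]
If $G$ is amenable, $\Sigma=\vartheta_L(\PP_L)$. If $L^1(G)$ is symmetric, $\Sigma$ is the set of eigenvalues of the non-zero bounded joint eigenfunctions.
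\end{cor}
\begin{proof}
The system $L$ is uniformly regular. By \eqref{bern} and \eqref{cpt}, $\vartheta_L$ is proper on each $\PP_{L,\varpi}$, and likewise on $\PP_L$. The images are therefore closed. Apply Corollary~\ref{c:exist} and Theorems~\ref{t:spec} and~\ref{t:bdd}.
\end{proof}

The gain is also necessary, in the following sense. Condition (iii) below says that the Plancherel measure of \cite[\S3.2]{Ma} is finite on bounded sets.

\begin{thm}\label{t:equiv}
For a formally self-adjoint hypoelliptic $D\in\Diff(G)$, consider the conditions:
\begin{itemize}
\item[(i)] $D$ has a gain;
\item[(ii)] $D$ is uniformly regular;
\item[(iii)] $D$ is essentially self-adjoint on $L^2(G)$, and its spectral projections $E(J)$ have convolution kernels in $L^2(G)$ for all compact intervals $J$;
\item[(iv)] $D$ is regular and $\vartheta_D$ is proper.
\end{itemize}
The first three are equivalent and imply the fourth. If $G$ is unimodular, all four are equivalent.
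\end{thm}
\begin{proof}
We know that (i) $\Rightarrow$ (ii) $\Rightarrow$ (iv).

(ii) $\Rightarrow$ (iii). If $D$ is regular and $A$ is tame, Lemma~\ref{l:key} and Sobolev's embedding give $k_A\in L^2(G)$ with $(E(A)u)(e)=\langle u,k_A\rangle$ for $u\in L^2(G)$. Since $E(A)$ commutes with left translations and is self-adjoint, its kernel is $k_A^*=k_A$. Under (ii), every compact interval is tame.

(iii) $\Rightarrow$ (i). Let $k$ be the kernel of $E([-M,M])$. For $u\in\D(U)$, with $U$ inside a fixed compact set,
\[\|u\|_2\le\|u*k\|_2+M^{-1}\|Du\|_2\le C|U|^{1/2}\|k\|_2\|u\|_2+M^{-1}\|Du\|_2.\]
For small $U$ this gives \eqref{gain} with $\varepsilon=2/M$.

(iv) $\Rightarrow$ (iii) for unimodular $G$. For tame $A$ we have $k_A\in E(A)L^2(G)$, and by unimodularity
\[k_A=k_A^**k_A=\langle\RA(\cdot)k_A,k_A\rangle.\]
As $\vartheta_D^{-1}(J)$ is compact, there is $f\in\D(G)$ with $\Re\phi[f]>1/2$ for all $\phi\in\vartheta_D^{-1}(J)$. Let $A\subseteq J$ be tame. By Lemma~\ref{l:limit}, $\Re k_{A'}[f]\ge\|k_{A'}\|_2^2/2$ for all Borel $A'\subseteq A$ of small enough diameter. Both sides are additive in $A'$, so the inequality holds for $A$ too. Consequently $\|k_A\|_2\le2\|f\|_2$.

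Now take tame sets increasing to a subset of $J$ of full spectral measure. Their kernels are bounded in $L^2(G)$ and have orthogonal increments. They converge in $L^2(G)$, and the limit is the kernel of $E(J)$.
\end{proof}

\section{Examples and counterexamples}\label{s:ex}

\subsection{Euclidean groups}
Let $G=\R^d$ and $L=p(-i\partial)$, where $p:\R^d\to\R^n$ is a polynomial map. For $w=c(1+|x|)^{-d-1}$, the elements of $\VV_\lambda$ are tempered, with Fourier transform supported in $p^{-1}(\lambda)$. So $L$ is regular if the fibres of $p$ are compact, and uniformly regular if $p$ is proper. On the other hand, an unbounded fibre carries a probability measure with infinite second moment, which yields a non-smooth element of $\PP_L$. Here regularity is thus necessary for the smoothness of the eigenfunctions of positive type.

Corollary~\ref{c:exact} covers, for instance, the non-hypoelliptic symbol $\xi^2\eta^2+\xi^2+\eta^2$. It also covers $p=\xi^6+\xi^4\eta^4+\eta^6$, which is hypoelliptic with a gain, although no polynomial in $p$ is weighted subcoercive. Indeed, the modulus of a weighted subcoercive symbol on $\R^2$ is comparable at infinity to $|\ell_1|^a+|\ell_2|^b$ for independent linear forms $\ell_1,\ell_2$. Its order of growth is then the same on all lines through $0$ with at most one exception, whereas $p$ has two exceptional lines.

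\subsection{The Heisenberg group}\label{s:heis}
Let $\Hs$ be the $3$-dimensional Heisenberg group, with $[X,Y]=T$, and put
\[Z=\frac{X+iY}{\sqrt2},\qquad\tau=iT=[Z,Z^+],\qquad N=Z^+Z,\]
\[\Theta=-(X^2+Y^2)=2N+\tau,\qquad M=(Z^+)^2Z^2=N(N-\tau).\]
The Schr\"odinger representation in which $\tau=t\ne0$ has an orthonormal basis $(e_l)$, where $l\ge0$ if $t>0$ and $l\le-1$ if $t<0$, with $Ze_l=\sqrt{lt}\,e_{l-1}$. Accordingly $L^2(\Hs)=\bigoplus_{l\in\Z}\HH_l$, and on the \emph{level} $\HH_l$ we have
\[N=l\tau,\qquad\Theta=(2l+1)\tau,\qquad M=l(l-1)\tau^2.\]
The operator $Z$ lowers the level by one and kills $\HH_0$, while $Z^+$ raises it by one and kills $\HH_{-1}$. Moreover
\begin{equation}\label{levels}
M=0\ \text{ on }\HH_0\oplus\HH_1,\qquad M\ge\tfrac2{25}\Theta^2\ \text{ on the other levels.}
\end{equation}
The decomposition extends to the Sobolev spaces $S^r=(1+\Theta)^{-r/2}L^2(\Hs)$. Recall that $X$ and $Y$ map $S^r$ to $S^{r-1}$, that $\E'(\Hs)\subseteq\bigcup_rS^r$, and that $S^r\subseteq C^k$ for large $r$ \cite{Fo}.

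Let $m$ be a symbol on $\R^2$, i.e., $|\partial^\alpha m(\lambda)|\le C_\alpha(1+|\lambda|)^{a-|\alpha|}$ for some order $a$. Then $m(\Theta,\tau)$ is pseudolocal on $\bigcup_rS^r$. In fact, the map from multipliers to kernels is continuous $\Sz(\R^2)\to\Sz(\Hs)$ \cite{Ve}. By dyadic decomposition and dilation, the kernel of $m(\Theta,\tau)$ thus agrees with a Schwartz function outside any given neighborhood of $e$.

Below, $\eta$ is a smooth real function equal to $0$ on $\left]-\infty,1\right]$ and to $1$ on $\left[2,\infty\right[$.

\begin{thm}\label{t:heis}
Let $B=M+(N-\tau)Z+1$ and $D=B^+B$. Then $D-z$ is hypoelliptic for all $z\in\C$, and $0\in\Sigma$, but $D\phi=0$ has no non-zero bounded solution.
\end{thm}
\begin{proof}
Since $(N-\tau)Z$ kills $\HH_0$ and $\HH_2$, the subspace $\HH_0\oplus\HH_1$ reduces $B$. On the span of $e_0,e_1$ the matrix of $B$ is $\left(\begin{smallmatrix}1&-t^{3/2}\\0&1\end{smallmatrix}\right)$. That of $D$ has determinant $1$ and trace $2+t^3$, so its smaller eigenvalue tends to $0$ as $t\to\infty$. By the Cayley--Hamilton theorem,
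\begin{equation}\label{CH}
(z-1)^2-z\tau^3=(2+\tau^3-z-D)(D-z)\qquad\text{on }\HH_0\oplus\HH_1.
\end{equation}

Let $u\in\E'(\Hs)$, with $(D-z)u$ smooth on an open set $U$. Take $\beta\in\D(\left]0,4\right[)$ with $\beta(1)=\beta(3)=1$, and let $\Pi=m_0(\Theta,\tau)$, where $m_0(\theta,t)=\eta(t)\beta(\theta/t)$. The operator $\Pi$ is pseudolocal. It equals $\eta(\tau)$ times the projection on $\HH_0\oplus\HH_1$, so it commutes with $D$. By \eqref{CH}, $((z-1)^2-z\tau^3)\Pi u$ is smooth on $U$. For $z=0$ this says that $\Pi u$ is smooth on $U$. For $z\ne0$ the same conclusion holds, because $Z^2\Pi u=0$ and the principal symbols of $\tau^3$ and $Z^2$ have no common non-zero root.

Let $v=u-\Pi u$. By \eqref{levels} there is a symbol $m_1$ of order $-4$ which inverts $M^2$ on the levels $l\neq0,1$ wherever $\Theta\ge1$. Put $K=m_1(\Theta,\tau)$, which maps $S^r$ to $S^{r+8}$. The multiplier of $(1-KM^2)(1-\Pi)$ has compact support on the joint spectrum, so $v-KM^2v$ is smooth. Write $D-z=M^2-R$, where $R$ maps $S^r$ to $S^{r-7}$. Since $(D-z)v$ is smooth on $U$, so is $v-KRv$, and by iteration so is $v-(KR)^jv$ for all $j$. As $KR$ maps $S^r$ to $S^{r+1}$, $v$ is smooth on $U$.

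Thus $D-z$ is hypoelliptic. In particular $D$ is regular and essentially self-adjoint, and the first paragraph shows that $0\in\Sigma$.

The algebra $L^1(\Hs)$ is symmetric \cite{Pa}. By Theorems~\ref{t:spec} and~\ref{t:bdd}, it remains to check that $d\pi(B)$ is injective on smooth vectors for each irreducible $\pi$. In a character, $B$ acts as $|\zeta|^4+|\zeta|^2\zeta+1$ for some $\zeta\in\C$, and this is never zero. In a Schr\"odinger representation, a null vector $\sum v_le_l$ satisfies
\[(1+l(l-1)t^2)\,v_l+(l-1)t\sqrt{(l+1)t}\;v_{l+1}=0.\]
If $t<0$, the case $l=-1$ gives $v_{-1}=0$. If $t>0$, then $|v_{l+1}|\ge2|v_l|$ for large $l$, so $v_l=0$ for large $l$. In both cases all the $v_l$ vanish by descending induction.
\end{proof}

The operator $(D+1)/\varepsilon$ has the same defect, and it satisfies the inequality in \eqref{gain} on the whole group. So one fixed $\varepsilon$ in the definition of gain would not be enough for Corollary~\ref{c:exact}.

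\subsection{A solvable extension}
Let $G=\Hs\rtimes\R$, with $[W,X]=X$, $[W,Y]=Y$, $[W,T]=2T$. In the coordinates $(h,s)\mapsto h\exp(sW)$, right Haar measure is $dh\,ds$, and the left-invariant fields are spanned by $\partial_s$, $e^sX$, $e^sY$, $e^{2s}T$. With the operators of \S\ref{s:heis} acting on $h$, define elements of $\Diff(G)$ by
\[B_0=\partial_s^8+e^{8s}M^2+e^{2s}\Theta+1,\qquad C=e^{5s}(\partial_s+\tfrac52)\tau^2Z,\qquad B=B_0+C.\]
Then $B_0^+=B_0$ and $C^+=-e^{5s}(\partial_s+\frac52)\tau^2Z^+$.

\begin{lem}\label{l:slab}
Let $I$ be an open interval and $v\in\E'(G)$. If $Bv$ or $B^+v$ is smooth on $\Hs\times I$, then so is $v$.
\end{lem}
\begin{proof}
Call $f$ the right-hand side. It has compact support, so $f\in C^\infty(I;S^r)$ for all $r$. Solving the equation for $\partial_s^8v$ shows that
\begin{equation}\label{trade}
v\in H^m_{\rm loc}(I;S^r)\quad\Longrightarrow\quad v\in H^{m+7}_{\rm loc}(I;S^{r-8}).
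\end{equation}
Hence $v\in F^r:=H^1_{\rm loc}(I;S^r)$ for some $r$. By \eqref{trade} again, it is enough to prove that $v\in F^\infty:=\bigcap_rF^r$.

We first study $B_0$. For numbers $\mu,\theta\ge0$, put
\[q(s)=e^{8s}\mu^2+e^{2s}\theta+1,\qquad\kappa=q(0)^{1/8}\ge1.\]
On compact intervals, $\kappa^{-8}q$ is bounded below and bounded with all its derivatives, uniformly in $\mu,\theta$. So $\kappa^{-8}(\partial_s^8+q)$ is uniformly elliptic as a semiclassical operator with parameter $1/\kappa$. Let $\chi,\tilde\chi\in\D(I)$, with $\tilde\chi=1$ near $\supp\chi$. The semiclassical elliptic estimate \cite[\S E.2]{DZ} (the ordinary one for bounded $\kappa$) gives, for every $k$,
\[\kappa^7\|\chi g\|_{H^1}\le C_k\big(\|\tilde\chi(g^{(8)}+qg)\|_{L^2}+\kappa^{-k}\|\tilde\chi g\|_{H^{-k}}\big).\]
Square this inequality, multiply by $(1+\theta)^r$ and integrate in a joint spectral representation of $M,\Theta$. If $u\in F^{r'}$ for some $r'$, the contribution of the last term is finite for large $k$, since $\kappa^8\ge1+\theta$.

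Write $u=u_0+u_1+u_*$ for the components in $\HH_0$, $\HH_1$ and the remaining levels. On the latter, $\kappa\ge c(1+\theta)^{1/2}$ by \eqref{levels}. We conclude that, for $u\in\bigcup_{r'}F^{r'}$,
\begin{equation}\label{diag}
B_0u\in L^2_{\rm loc}(I;S^r)\quad\Longrightarrow\quad u\in F^r\ \text{ and }\ u_*\in F^{r+7}.
\end{equation}
On the other hand, $C$ and $C^+$ map $F^r$ to $L^2_{\rm loc}(I;S^{r-5})$.

The equation $Bv=f$ is triangular:
\[B_0v_*=f_*-(Cv_*)_*,\qquad B_0v_1=f_1-(Cv_*)_1,\qquad B_0v_0=f_0-Cv_1.\]
By \eqref{diag}, the first equation improves $v_*\in F^r$ to $v_*\in F^{r+2}$, so $v_*\in F^\infty$. The second then gives $v_1\in F^\infty$, and the third gives $v_0\in F^\infty$. The equation $B^+v=f$ reads
\[B_0v_0=f_0,\qquad B_0v_1=f_1-C^+v_0,\qquad B_0v_*=f_*-C^+v_1-C^+v_*,\]
and the same argument applies in this order.
\end{proof}

\begin{thm}
The non-negative operator $D=B^+B\in\Diff(G)$ is hypoelliptic, and it is not essentially self-adjoint on $L^2(G)$.
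\end{thm}
\begin{proof}
We show that $B$ is hypoelliptic; the proof for $B^+$ is identical. The classical principal symbol of $B$ is that of $\partial_s^8+e^{8s}M^2$. Its zero set $\mathcal C$ is spanned by the left-invariant form $T^*$, where $W^*,X^*,Y^*,T^*$ is the dual basis. Let $g=(h,s)$ with $h=\exp(xX+yY+tT)$. Right translation to $e$ carries $T^*|_g$ to
\begin{equation}\label{moment}
T^*\circ\Ad(g^{-1})=e^{-2s}(T^*+yX^*-xY^*+2tW^*).
\end{equation}
The direction of this covector determines $h$. This will let us localize in $h$ by an operator that commutes with $B$.

Suppose that $Bu$ is smooth on a neighborhood $U$ of $e$. Take $\chi\in\D(U)$ equal to $1$ on an open neighborhood $V\times I$ of $e$. The wave front set of $B(\chi u)$ lies in $\mathcal C$, over the complement of $V\times I$. Let $\Gamma$ be the open cone of the non-zero multiples of the covectors \eqref{moment} with $h\in V$. Choose a classical symbol of order $0$ on $T_e^*G$, supported in a closed subcone of $\Gamma$ and elliptic at $\pm T^*$. Cut off its inverse Fourier transform near $0$, and transfer it to $G$ by the exponential map. Left convolution with the resulting distribution is a properly supported, right-invariant pseudodifferential operator $K$. It commutes with $B$ and is elliptic on $\mathcal C$ over $e$. By \eqref{moment}, its microsupport meets $\mathcal C$ only over $V\times\R$.

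It follows that $BK(\chi u)=KB(\chi u)$ is smooth on all of $\Hs\times I$. By Lemma~\ref{l:slab}, $K(\chi u)$ is smooth there. So the wave front set of $u$ over $e$ misses $\mathcal C$, and is therefore empty. By left invariance, $B$ is hypoelliptic, and hence so is $D=B^+B$.

Now take $f\in\HH_1\setminus\{0\}$ with $\tau$-spectrum in $[1,2]$, and set
\[\gamma(s)=e^{-5s/2}\eta(s),\qquad u=f\otimes\gamma,\qquad v=Zf\otimes\gamma.\]
Since $Mf=MZf=0$ and $e^{2s}\gamma\in L^2(\R)$, the functions $u$, $v$, $B_0u$, $B_0v$ lie in $L^2(G)$. So do
\[Cu=\tau^2Zf\otimes e^{5s/2}\eta',\qquad C^+v=-\tau^2Z^+Zf\otimes e^{5s/2}\eta'.\]
Different levels being orthogonal, we find
\[\langle Bu,v\rangle-\langle u,B^+v\rangle=2\|\tau Zf\|_2^2\int\eta\eta'\,ds=\|\tau Zf\|_2^2\ne0.\]
Hence $\D(G)$ is not dense, for the graph norm, in the maximal domain of $B$. A non-zero element orthogonal to $\D(G)$ in the graph inner product is an $L^2$ solution of $(D+1)\phi=0$. As $D\ge0$, $D$ is not essentially self-adjoint on $\D(G)$. Its closure on the smooth vectors is the same operator \cite[Theorem~1.1]{NS}.
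\end{proof}

\subsection{Reduced Heisenberg groups}
Let $\Hs_m^\circ$ be the quotient of the $(2m+1)$-dimensional Heisenberg group, with $[X_j,Y_j]=T$, by $\exp(2\pi\Z T)$. Put $p_j=-iX_j$, $q_j=-iY_j$ and $L_0=-iT$. The eigenvalues of $L_0$ on distributions are the integers. Let $\pi$ be the representation on $L^2(\R^m)$ in which $p_j=-i\partial_j$, $q_j=x_j$, $L_0=1$. The map $u\otimes\bar v\mapsto\langle\pi(\cdot)u,v\rangle$ extends to an isomorphism of $\Sz'(\R^m\times\R^m)$ onto the tempered solutions of $L_0\phi=\phi$. Under it, $D\in\Diff(\Hs_m^\circ)$ acts as $d\pi(D)$ in the first variable \cite[\S1.4]{Fo2}.

On $\Hs_2^\circ$, set $\kappa=2(L_0-1)^2-1$, adjoin a central square root $\omega$ of $\kappa$, and define $L_1,L_2$ by
\[L_1\pm\omega L_2=\tfrac14(\kappa p_1\pm\omega p_2)^2+(q_1\pm\omega q_2)^4+\tfrac12(q_1\pm\omega q_2).\]
Explicitly,
\begin{align*}
L_1&=\tfrac14(\kappa^2p_1^2+\kappa p_2^2)+q_1^4+6\kappa q_1^2q_2^2+\kappa^2q_2^4+\tfrac12q_1,\\
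L_2&=\tfrac12\kappa p_1p_2+4q_1^3q_2+4\kappa q_1q_2^3+\tfrac12q_2.
\end{align*}
Since $[\kappa p_1\pm\omega p_2,\,q_1\mp\omega q_2]=0$, the two operators $L_1\pm\omega L_2$ commute. So $L=(L_0,L_1,L_2)$ is a system.

\begin{prp}
The system $L$ is regular, and it has no joint spectral resolution in the regular representation, not even a generalized one.
\end{prp}
\begin{proof}
Let $\phi$ be a tempered joint eigenfunction with eigenvalue $\lambda$. If $\lambda_0\ne1$, then $\kappa$ acts on $\phi$ as a positive number. With this number in place of $\kappa$, the operator $L_1-\lambda_1$ is a positive Rockland operator plus lower order terms, for the weights $2$ on the $X_j$ and $1$ on the $Y_j$. It is hypoelliptic \cite[Theorem~2.3 and Corollary~2.4]{Ma}, so $\phi$ is smooth.

We claim that $\phi=0$ if $\lambda_0=1$. Granting this, $L$ is regular with a polynomial weight. By Theorems~\ref{t:unique} and~\ref{t:spec}, a resolution would vanish on $\{\lambda_0=1\}$, which is absurd as $1$ is an eigenvalue of $L_0$ on $L^2$.

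For $\lambda_0=1$ we may take $\omega=i$. With $z=x_1+ix_2$, the claim reduces to showing that, for $a,b\in\C$, any $u\in\Sz'(\C)$ with
\[\partial_z^2u=(z^4+z/2-a)u,\qquad\partial_{\bar z}^2u=\overline{(z^4+z/2-b)}\,u\]
is zero. By \cite[Theorem~6.1]{Si} and rotation, for each $k\in\Z$ the equation $f''=(z^4+z/2-a)f$ has an entire solution with
\[f_k(z)\sim z^{-1-(-1)^k/4}\exp\big(-(-1)^kz^3/3\big)\]
at infinity in the closed subsectors of $|\arg z-k\pi/3|<\pi/2$, the power being defined by this argument. Let $g_k$ be the corresponding solutions for $b$. Near the ray $\arg z=k\pi/3$, the function $f_k$ spans the decaying solutions, while $f_{k-1}$ and $f_{k+1}$ grow with the same asymptotics. Hence
\[f_{k+1}-f_{k-1}\in\C f_k,\qquad f_6=-if_0,\qquad f_7=if_1,\]
and likewise for the $g_k$.

The matrix with entries $u,\partial_zu,\partial_{\bar z}u,\partial_z\partial_{\bar z}u$ becomes constant when multiplied on either side by the inverse Wronskian matrices of the two equations. Thus, for each $k$, $u$ is a unique linear combination of the $f_i\bar g_j$ with $i,j\in\{k,k+1\}$. Near the ray $\arg z=k\pi/3$, the term $f_{k+1}\bar g_{k+1}$ dominates the others, is asymptotically positive, and grows faster than any polynomial. The same holds for $f_k\bar g_k$ near the next ray. Since $u$ is tempered, neither term occurs:
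\[u=\alpha_kf_k\bar g_{k+1}+\beta_kf_{k+1}\bar g_k.\]
Comparing consecutive values of $k$ gives $(\alpha_k,\beta_k)=(\beta_{k-1},\alpha_{k-1})$, so $(\alpha_6,\beta_6)=(\alpha_0,\beta_0)$. But $f_6\bar g_7=-f_0\bar g_1$ and $f_7\bar g_6=-f_1\bar g_0$. Hence $u=-u$.
\end{proof}

Our last example explains why unbounded eigenfunctions enter the definition of regularity. Let $G=SU(2)\times\Hs_1^\circ$, which is amenable. Let $\Delta$ be a left-invariant Laplacian on $G$, and let $Q$ be the Casimir operator of $SU(2)$, with eigenvalues $k(k+2)$, $k\in\N$. Let $\pi_0$ be the tensor product of the standard representation of $SU(2)$ with $\pi$. There is a formally self-adjoint $H\in\Diff(G)$ of order $2$ with
\[d\pi_0(H)=\begin{pmatrix}-i\partial_x&x-i\\x+i&0\end{pmatrix}.\]

\begin{prp}
The system
\[L_1=(Q-3)^2+(L_0-1)^2,\qquad L_2=H+L_1\Delta^2\]
has a joint spectral resolution on $L^2(G)$, and $\Sigma$ meets $\{\lambda_1=0\}$. All its non-zero bounded joint eigenfunctions are smooth and have $\lambda_1\ge1$.
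\end{prp}
\begin{proof}
The equation $d\pi_0(H)u=zu$ has only the zero solution for $z=0$. For $z\ne0$ its distributional solutions are the multiples of
\[u=e^{i\varphi}\begin{pmatrix}z\\x+i\end{pmatrix},\qquad\varphi(x)=zx-\frac{x^3/3+x}{z}.\]
This $u$ is never in $L^2$, and it is tempered only for real $z$. In particular $d\pi_0(H)$ is essentially self-adjoint.

The operator $L_1$ is central, with eigenvalues in $\N$, and its kernel in $L^2(G)$ is a multiple of $\pi_0$. On its other eigenspaces, $L_2$ agrees with the elliptic operator $H+\lambda_1\Delta^2$. So $L_2$ is essentially self-adjoint on each eigenspace, which proves the first sentence. By ellipticity, the joint eigenfunctions with $\lambda_1\ne0$ are smooth.

Suppose that there is a non-zero bounded joint eigenfunction with $\lambda_1=0$, and represent it by a matrix-valued tempered kernel. Left convolution with Schwartz functions preserves boundedness, and it can realize any rank-one operator with Schwartz kernel in the second variable. We obtain a solution $u$ as above, with $z$ real, such that $\langle\pi_0(\cdot)u,v\rangle$ is bounded for all $v\in\Sz(\R)^2$. In particular, for $\chi\in\D(\R)$ with $\chi(0)=1$, the integral
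\[\int(x+y+i)\,e^{i(\varphi(x+y)-\varphi(x)-\varphi'(x)y)}\chi(y)\,dy=\int(x+y+i)\,e^{-i(xy^2+y^3/3)/z}\chi(y)\,dy\]
is bounded in $x$. By stationary phase its modulus is asymptotic to $c|x|^{1/2}$ with $c>0$, a contradiction.
\end{proof}

\end{document}
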